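\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Ax}{{\mathbb A}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
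\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title[SU$(N)$ representations and bounded volume]{SU$(N)$ representations of hyperbolic 3--manifolds of bounded volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all sufficiently long Dehn fillings of a cusped hyperbolic 3--manifold carry positive dimensional families of irreducible $\SU(N)$ representations, for one $N$ that does not depend on the filling. Hence every orientable hyperbolic 3--manifold of finite volume has such a family in a rank bounded in terms of its volume. Every closed orientable 3--manifold other than $S^3$ has a nontrivial $\SU(N)$ representation with $N$ bounded in terms of its Gromov norm. Finally, we show that the cyclic branched covers of a nontrivial knot have nontrivial unitary representations of uniformly bounded rank, even if the Alexander polynomial is trivial.
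\end{abstract}
\maketitle

\section{Introduction and statement of results}

All 3--manifolds in this paper are connected and orientable. By Perelman's theorem, a closed 3--manifold $Y\neq S^3$ has nontrivial fundamental group. Problem 3.105(A) in Kirby's list \cite{Ki97} asks whether this is always witnessed by a nontrivial representation $\pi_1(Y)\to\SU(2)$. Only integral homology spheres are at issue. The answer is yes for Seifert fibered ones \cite{FS90}, for surgeries on knots in $S^3$ \cite{KM04}, for double branched covers of knots \cite{CNS16}, and for toroidal ones \cite{LPZ23}. It is always yes if $\SU(2)$ is replaced by $\SL(2,\CC)$ \cite{Ze18}. The hyperbolic case remains open. There, residual finiteness provides a nontrivial unitary representation, but it says nothing about the rank.

Cyclic branched covers are a natural test. Let $K\subset S^3$ be a knot with exterior $X_K$ and meridian $\mu$, and let $L_n$ be its $n$--fold cyclic branched cover. Boden and Friedl showed that the rank one representations of the groups $\pi_1(L_n)$ account for all irreducible metabelian representations of the knot group.

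\begin{theorem}[{\cite[Theorem 1.2]{BF08}}]
If $H_1(L_n)$ is finite, then the irreducible metabelian representations $\pi_1(X_K)\to\SL(n,\CC)$ are unitary up to conjugation. Their conjugacy classes correspond to the free orbits of the deck group on $\Hom(H_1(L_n),S^1)$.
\end{theorem}

When $\Delta_K(t)=1$, every $L_n$ is a homology sphere and rank one yields nothing. One may then ask whether some other fixed rank serves for all $n$. We show that it does, as a case of a theorem about arbitrary Dehn fillings.

For a finitely generated group $\pi$, let $\cX_N(\pi)$ be the semialgebraic set of conjugacy classes of irreducible representations $\pi\to\SU(N)$. Let $M$ be a compact 3--manifold whose interior has a complete hyperbolic metric of finite volume with $k\geq1$ cusps. We write $G=\pi_1(M)$, and we let $P_1,\dots,P_k\cong\ZZ^2$ be its peripheral subgroups.

\begin{theorem}\label{thm:main}
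For every $d\geq1$ there are an integer $N$ and a finite set $B\subset G$ with the following property. If each of the elements $r_1\in P_1,\dots,r_k\in P_k$ is either trivial or lies outside $B$, then
$$\dim\cX_N\big(G/\ncl{r_1,\dots,r_k}\big)\geq d.$$
\end{theorem}

The $r_i$ need not be primitive, so orbifold fillings are included. The point of the theorem is that $N$ does not depend on the $r_i$. This has the following consequences.

\begin{theorem}\label{thm:volume}
For every $v>0$ there is an integer $N(v)$ such that each complete hyperbolic 3--manifold $Y$ of volume at most $v$ satisfies $\dim\cX_N(\pi_1(Y))>0$ for some $N\leq N(v)$.
\end{theorem}

\begin{corollary}\label{cor:norm}
For every $v\geq0$ there is an $N$ such that each closed 3--manifold $Y\neq S^3$ of Gromov norm at most $v$ admits a nontrivial representation $\pi_1(Y)\to\SU(N)$.
\end{corollary}

The volumes of the covers $L_n$ of a hyperbolic knot are unbounded, but the orbifold case of our construction applies to them.

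\begin{theorem}\label{thm:knots}
Let $K\subset S^3$ be a nontrivial knot.
\begin{enumerate}
\item[(i)] If $K$ is hyperbolic, there is an $N$ such that $\dim\cX_N(\pi_1(L_n))>0$ for all sufficiently large $n$.
\item[(ii)] In all cases, there is an $N$ such that $\pi_1(L_n)$ has a nontrivial $\SU(N)$ representation for every $n\geq2$.
\end{enumerate}
\end{theorem}

Our ranks are large and we do not estimate them. In particular, we do not settle the question for $\SU(2)$. Theorem \ref{thm:main} itself would be false with $N=2$. Indeed, if $X_K$ contains no closed essential surface, then all but finitely many of its manifold fillings have only finitely many $\SL(2,\CC)$ characters \cite{CS83,Ha82}. See \cite{MM14} for a stronger rigidity statement in rank two.

The closest earlier results that we know are those of Friedl and Heusener \cite{FH18}, who found high dimensional components in the $\SL(N,\CC)$ character varieties of knot groups, and of Friedl, Kitayama and Nagel \cite{FKN18}, who found a curve of characters for each connected essential surface. The basic tool in this area is induction from a finite cover, and by the work of Agol \cite{Ag13} and Wise \cite{Wi21} it applies to every hyperbolic 3--manifold of finite volume. But it cannot give a uniform rank. For instance, let $Y_j$ be the $1/j!$ surgery on a hyperbolic knot. The relation $\mu\la^{j!}=1$, where $\la$ is the longitude, shows that $\pi_1(Y_j)$ has no nontrivial quotient of order at most $j$. So for fixed $N$ and large $j$, no representation of $\pi_1(Y_j)$ of rank $N$ is induced from a proper subgroup. By Jordan's theorem, no nontrivial one has finite image.

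Here is an outline of the proof. We let $G$ act on a tree so that each $P_i$ translates along a line, and we choose a finite quotient $Q$ of $G$ that puts these lines in general position. We then bend a large multiple of the regular representation of $Q$ along the edges of the tree, in the sense of Johnson and Millson \cite{JM87}. The key step is Theorem \ref{thm:regular}. It says that bending moves the eigenvalues of the peripheral translations independently, subject only to conditions on determinants. This is an analogue of Borel's theorem on the dominance of word maps \cite{Bo83}, although the proof is different. A long filling relation can then be satisfied by moving each eigenvalue to a nearby root of unity. The device of imposing a relation by prescribing eigenvalues goes back at least to \cite{BMS87}.

\section{Actions on trees and finite quotients}

\subsection{Preliminaries}

A family of subgroups $E_1,\dots,E_s$ of a group is \emph{almost malnormal} if $E_i\cap gE_jg^{-1}$ is finite unless $i=j$ and $g\in E_i$. The \emph{height} of a subgroup $C$ is the largest number of distinct cosets $g_jC$ such that $\bigcap_j g_jCg_j^{-1}$ is infinite. It is finite for quasiconvex subgroups of hyperbolic groups \cite{GMRS98}, and it is zero exactly when $C$ is finite. By \emph{virtually special} we mean virtually compact special. Such groups are residually finite. We use the following known results.

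\begin{enumerate}
\item[(F1)] (Hyperbolic Dehn surgery \cite{Th79,NZ85,DM94}.) Let $r_i\in P_i$ be primitive for $i=1,\dots,k$. The traces of $r_1,\dots,r_k$ are algebraically independent on an irreducible component of $\Hom(G,\SL(2,\CC))$ containing a lift of the holonomy. For all large $f$, the quotient $G/\ncl{r_1^f,\dots,r_k^f}$ is a cocompact Kleinian group. In it the groups $P_i/\langle r_i^f\rangle$ are the stabilizers of $k$ geodesics lying in distinct orbits, and $r_i$ is a rotation of order $f$.

\item[(F2)] (Agol, Wise, and the tameness and covering theorems; see \cite{Ag13,Wi21,AFW15}.) Finitely generated subgroups of $G$ are separable. A cocompact Kleinian group $\Lambda$ is hyperbolic and virtually special. A finitely generated subgroup of $\Lambda$ is either quasiconvex or has a finite index subgroup that is the kernel of a map from a finite index subgroup of $\Lambda$ onto $\ZZ$. The fundamental group of a hyperbolic 3--manifold of finite volume has a finite index subgroup that maps onto a free group of rank two.

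\item[(F3)] (Bowditch \cite[Theorem 7.11]{Bw12} and Osin \cite[Theorem 1.1]{Os07}.) Let $R_1,\dots,R_s$ be an almost malnormal family of quasiconvex subgroups of a hyperbolic group $\Lambda$. There is a finite subset of $\Lambda\setminus\{1\}$ such that, if $N_j\lhd R_j$ avoid this subset, then the groups $R_j/N_j$ embed in $\Lambda/\ncl{N_1,\dots,N_s}$. The quotient is hyperbolic relative to them, so they again form an almost malnormal family.

\item[(F4)] (Height reduction, due to Agol, Groves and Manning, together with Wise's malnormal special quotient theorem; see \cite[Appendix]{Ag13} and \cite{AGM16}.) Let $C$ be an infinite quasiconvex subgroup of a virtually special hyperbolic group $\Lambda$. There is an almost malnormal family of quasiconvex subgroups $R_1,\dots,R_s$, each virtually contained in a conjugate of $C$, and there are finite index subgroups $\dot R_j\subset R_j$, with the following property. If $N_j\lhd R_j$ have finite index and $N_j\subset\dot R_j$, then $\Lambda/\ncl{N_1,\dots,N_s}$ is hyperbolic and virtually special, and the image of $C$ is quasiconvex and has smaller height than $C$.
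\end{enumerate}

In the sources for (F4), the $N_j$ must also avoid a finite set. By residual finiteness, this can be absorbed into the choice of $\dot R_j$.

The next lemma follows the induction on height in \cite[Appendix]{Ag13}, keeping track of some additional subgroups.

\begin{lemma}\label{lem:height}
Let $\Lambda$ be a virtually special hyperbolic group, let $\pi\colon\Lambda\to\Gamma$ be a homomorphism, and let $C\subset\ker\pi$ be quasiconvex. Let $E_1,\dots,E_k$ be an almost malnormal family of virtually cyclic subgroups with each $\pi(E_i)$ infinite. Then $\pi$ factors through a residually finite quotient of $\Lambda$ in which $C$ has finite image and the $E_i$ embed as an almost malnormal family.
\end{lemma}

\begin{proof}
We use induction on the height of $C$. If $C$ is finite, there is nothing to prove. Otherwise let $R_1,\dots,R_s$ be as in (F4). Each $\pi(R_j)$ is finite, whereas every infinite subgroup of $E_i$ has infinite image. So the $R_j$ and the $E_i$ together form an almost malnormal family of quasiconvex subgroups.

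Choose finite index subgroups $N_j\lhd R_j$ that lie in $\dot R_j\cap\ker\pi$ and avoid the finite set given by (F3) for this larger family. Apply (F3) with these $N_j$ and with the trivial subgroup of each $E_i$. Together with (F4), it shows that $\Lambda/\ncl{N_1,\dots,N_s}$ satisfies all hypotheses of the lemma, with smaller height.
\end{proof}

\subsection{Actions of $G$ on trees}

Suppose that $G$ acts cocompactly and without inversions on a tree $T$. Let $Q=G/H$ be a finite quotient. We let $G$ act on $Q$ by left multiplication and set
$$X_Q=G\backslash(T\times Q)\cong H\backslash T.$$
This is a finite connected graph on which $Q$ acts from the right. We write $[t,x]$ for the class of $(t,x)$. Let $\Gamma_Q$ be the quotient of $G$ by the subgroup generated by those elements of $H$ that fix a vertex. By Bass--Serre theory \cite{Se80}, there is an exact sequence
$$1\to\pi_1(X_Q)\to\Gamma_Q\to Q\to1.$$
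If $G\to Q$ factors through $Q'$, we say that $Q'$ \emph{dominates} $Q$. In this case $X_{Q'}$ maps to $X_Q$, and $\Gamma_{Q'}$ maps onto $\Gamma_Q$.

The following is an application of the method of Culler and Shalen \cite{CS83}.

\begin{lemma}\label{lem:tree}
Let $r_i\in P_i$ be primitive for $i=1,\dots,k$. Then $G$ acts cocompactly and without inversions on a tree $T$, with finitely generated edge stabilizers, so that each $r_i$ is hyperbolic. Moreover, there is a finite quotient $Q_0$ such that $\pi_1(X_{Q_0})$ is nonabelian and the axis $\Ax_i$ of each $r_i$ immerses in $X_{Q_0}$.
\end{lemma}

\begin{proof}
Let $F$ be the function field of the component in (F1). Extend the traces of the $r_i$ to a transcendence basis of $F$ over $\CC$. On the field generated by this basis, the negative of the total degree is a discrete valuation, and we extend it to $F$. The tautological representation $G\to\SL(2,F)$ gives an action without inversions on the associated Bruhat--Tits tree $T_0$. The $r_i$ are hyperbolic because their traces have negative valuation.

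For $g\notin P_1$, the commutator of $r_1$ and $gr_1g^{-1}$ has trace different from $2$, since this is so for the holonomy. These two elements therefore have no common eigenline, and their axes have no common end. So suitable powers of them generate a free group $\Phi$ of rank two that acts freely on $T_0$.

Take an equivariant map $\widetilde M\to T_0$ transverse to the midpoints of the edges. The preimage of the midpoints covers a compact two--sided surface in $M$. Let $T$ be the tree dual to this preimage. The action on $T$ is cocompact and without inversions, and edge stabilizers are finitely generated. An element that fixes a vertex of $T$ fixes one of $T_0$. Hence the $r_i$ are hyperbolic on $T$, and $\Phi$ acts freely on $T$.

Let $T_\Phi$ be the minimal subtree of $\Phi$. Up to the action of $G$, the subtrees $\Ax_1,\dots,\Ax_k$ and $T_\Phi$ contain only finitely many pairs of distinct edges with a common origin. Edge stabilizers are separable, so there is a finite quotient $Q_0=G/H_0$ for which no such pair is identified in $X_{Q_0}$. These subtrees then immerse in $X_{Q_0}$, and so $\Phi\cap H_0$ embeds in $\pi_1(X_{Q_0})$.
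\end{proof}

Fix such a tree. The abelian group $P_i$ acts on $\Ax_i$ by translations, which gives a nonzero homomorphism $\tau_i\colon P_i\to\ZZ$. Choose a basis $w_i,\si_i$ of $P_i$ with $\tau_i(\si_i)=0$. Thus $\si_i$ fixes $\Ax_i$ pointwise. Since $\Ax_i$ immerses in $X_{Q_0}$, the element $w_i$ has infinite order in $\Gamma_{Q_0}$.

\subsection{Putting the cusps in general position}

Let $Q$ dominate $Q_0$. A \emph{cusp} of $Q$ is an orbit $c\subset Q$ of one of the groups $P_i$, where the index $i$ is part of the data. It determines an immersed circle
$$\ga_c\colon P_i\backslash(\Ax_i\times c)\to X_Q.$$
Let $f_i$ be the order of $\si_i$ in $Q$, and let $\ell_i$ be the order of $w_i$ in $Q$ modulo $\langle\si_i\rangle$. Then $|c|=f_i\ell_i$, and $\ga_c$ has length $\ell_i|\tau_i(w_i)|$.

\begin{proposition}\label{prop:Q}
There is a finite quotient $Q$ dominating $Q_0$ with the following properties.
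\begin{enumerate}
\item[(a)] The circles $\ga_c$ are embedded, and distinct cusps give distinct circles.
\item[(b)] Let $p\in P_i$ be an element whose image in $Q$ is not in $\langle\si_i\rangle$. There is an integer $s$ such that, for every edge $e$ of $\Ax_i$ and every $x\in Q$, the edges $[e,x]$ and $[e,p^sx]$ are distinct, and only one of the circles $\ga_c$ contains both.
\item[(c)] The group $H_1(X_Q)$ has rank at least two, and $Q$ acts faithfully on it.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a quotient with finite edge groups.} Let $f$ be a large multiple of $|Q_0|$, and let $\Lambda=G/\ncl{\si_1^f,\dots,\si_k^f}$. By (F1), this is a cocompact Kleinian group in which the groups $E_i=P_i/\langle\si_i^f\rangle$ form an almost malnormal family.

The finite group $\langle\si_1\rangle\subset\Lambda$ meets one of its conjugates trivially. Choose a finite quotient $Q_1$ of $\Lambda$ that dominates $Q_0$ and into which the union of these two subgroups injects. Then, in any finite quotient of $\Lambda$ dominating $Q_1$,
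\begin{equation}\label{eq:corefree}
\text{$\langle\si_1\rangle$ contains no nontrivial normal subgroup.}
\end{equation}

The map $G\to\Gamma_{Q_1}$ factors through $\Lambda$. Let $C\subset\Lambda$ be generated by the images of the groups $\ker(G_e\to Q_1)$, where $e$ runs over representatives of the edge orbits and $G_e$ is the stabilizer of $e$. Then $C$ is finitely generated and maps trivially to $\Gamma_{Q_1}$. Since $\Gamma_{Q_1}$ is not virtually cyclic, (F2) shows that $C$ is quasiconvex. Lemma \ref{lem:height} now gives a residually finite quotient $\overline G$ of $\Lambda$ that maps onto $Q_1$, in which all edge stabilizers have finite image and the $E_i$ embed as an almost malnormal family.

\emph{Step 2: separating the axes.} For $x\in Q$, define $\iota_{i,x}\colon\Ax_i\to X_Q$ by $t\mapsto[t,x]$. We will find a finite quotient of $\overline G$, dominating $Q_1$, with the following property.
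\begin{enumerate}
\item[(R)] If $\varphi\colon\Ax_i\to\Ax_j$ is a simplicial isomorphism and $\iota_{i,x}=\iota_{j,x'}\circ\varphi$, then $i=j$, and there is $p\in P_i$ with $\varphi=p|_{\Ax_i}$ and $x'=px$.
\end{enumerate}

Given $\varphi$ and an edge $e$ of $\Ax_i$, let $S_e(\varphi)\subset\overline G$ be the image of the set of $g\in G$ that agree with $\varphi$ on $e$. It is finite. Put $S(\varphi)=\bigcap_eS_e(\varphi)$. We claim that if $z\in S(\varphi)$, then $i=j$ and $z$ is the image of some $p\in P_i$ with $p|_{\Ax_i}=\varphi$.

Choose nonzero integers $a,b$ with $\varphi w_i^a=w_j^b\varphi$ on $\Ax_i$. The map $z\mapsto w_j^bzw_i^{-a}$ permutes the finite set $S(\varphi)$. Hence $zw_i^{an}z^{-1}=w_j^{bn}$ for some $n\geq1$. By almost malnormality, $i=j$ and $z$ is the image of some $p\in P_i$. It follows that $a=b$, so $\psi=p^{-1}\varphi$ is a translation of $\Ax_i$.

Each edge $e$ of $\Ax_i$ is carried to $\psi e$ by an element of $\ker(G\to\overline G)$, and so the same holds for all powers of $\psi$. If $\psi$ were nontrivial, one of its powers would equal $w_i^u|_{\Ax_i}$ with $u\neq0$. Then $w_i^u$ would lie in the finite image of $G_e$ in $\overline G$, which is impossible. This proves the claim.

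Up to composition with elements of $P_j$, there are finitely many $\varphi$, and it suffices to check (R) for these. For each of them, $S(\varphi)$ is the intersection of finitely many of the sets $S_e(\varphi)$. Choose a finite quotient $Q_2$ of $\overline G$ that dominates $Q_1$ and into which the union of all these finitely many sets injects. If $\iota_{i,x}=\iota_{j,x'}\circ\varphi$ in $X_{Q_2}$, then $x'x^{-1}$ lies in the image of every $S_e(\varphi)$, hence in the image of $S(\varphi)$. So $Q_2$ satisfies (R).

\emph{Step 3: passing to covers of the graph.} A characteristic finite index subgroup of $\pi_1(X_Q)$ is normal in $\Gamma_Q$. It therefore defines a finite quotient $Q'$ for which $X_{Q'}\to X_Q$ is the corresponding regular cover. If $Q$ is a quotient of $\Lambda$, then so is $Q'$. Property (R) also passes from $Q$ to $Q'$. Indeed, by (R) for $Q$ we may assume that $\varphi$ is the identity and that $x,x'$ have the same image in $Q$. Then $x=x'$, because the deck group acts freely.

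By Marshall Hall's theorem \cite{St83}, each circle $\ga_c$ in $X_{Q_2}$ lifts to an embedding in some finite cover. Let $X_{Q_3}$ be a characteristic finite cover that factors through all these covers. Its circles $\ga_c$ are embedded, and they are distinct by (R).

Let $h$ be twice the product of the numbers $\ell_i$ belonging to $Q_3$. Let $X_Q\to X_{Q_3}$ be the cover with deck group $H_1(X_{Q_3};\ZZ/h)$. Then $Q$ satisfies (R) and (a).

We verify (b). An embedded circle has order $h$ in $H_1(X_{Q_3};\ZZ/h)$, so passing from $Q_3$ to $Q$ multiplies each $\ell_i$ by $h$. Thus every prime divisor of the new $\ell_i$ divides $h$. Choose $s$ so that $p^s$ has prime order in $Q$ modulo $\langle\si_i\rangle$. Then $p^s\in\langle\si_i\rangle$ in $Q_3$. So $[e,x]$ and $[e,p^sx]$ are distinct lifts of one edge of a circle $\ga$ of $X_{Q_3}$, and they differ by a deck transformation that is a nonzero multiple of $[\ga]$.

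Suppose that both edges lie on a circle covering $\ga'$. Then this deck transformation is also a multiple of $[\ga']$. If $\ga'\neq\ga$, this is impossible, since $\ga$ has an edge not in $\ga'$. If $\ga'=\ga$, the two circles in $X_Q$ are components of the preimage of $\ga$ with a common edge, so they coincide.

Finally, $\pi_1(X_Q)$ is nonabelian because $Q$ dominates $Q_0$. An automorphism of a finite connected graph of rank at least two that acts trivially on $H_1$ fixes the core of the graph pointwise. So if $q\in Q$ acts trivially on $H_1(X_Q)$, then $\iota_{1,xq}=\iota_{1,x}$ for all $x$. By (R), every conjugate of $q$ lies in $\langle\si_1\rangle$, and $q=1$ by (\ref{eq:corefree}). This proves (c).
\end{proof}

\section{Representations into $\SU(N)$}

\subsection{Bending the regular representation}

Fix $T$ as in Lemma \ref{lem:tree} and $Q$ as in Proposition \ref{prop:Q}, and write $X=X_Q$. Let $m$ be a multiple of $|Q|$ with $m>8k|Q|$. Put $N=m|Q|$ and $V=\CC[Q]^{\oplus m}$, and let $\rho$ be the sum of $m$ copies of the left regular representation. Since $|Q|$ divides $m$, it takes values in $\SU(V)$.

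A \emph{connection} assigns a unitary operator $Z_e$ on $V$ to each oriented edge $e$ of $T$, subject to
$$Z_{\bar e}=Z_e^{-1},\qquad Z_{ge}=\rho(g)Z_e\rho(g)^{-1}.$$
Thus $Z_e$ lies in the centralizer of $\rho(G_e)$, which is a product of unitary groups. Let $\cZ$ be the set of connections for which each $Z_e$ lies in the commutator subgroup of this centralizer. A choice of one oriented edge in each orbit identifies $\cZ$ with a product of special unitary groups. In particular, $\cZ$ is a connected real analytic manifold.

If the geodesic $[v,v']$ consists of the edges $e_1,\dots,e_n$, put $Z_{[v,v']}=Z_{e_1}\cdots Z_{e_n}$. For $Z\in\cZ$ and a base vertex $v$, the formula
$$\al_Z(g)=Z_{[v,gv]}\,\rho(g)$$
defines a representation $G\to\SU(V)$. Changing $v$ conjugates it.

\begin{lemma}\label{lem:irr}
The representation $\al_Z$ is irreducible for $Z$ in a dense open subset of $\cZ$.
\end{lemma}

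\begin{proof}
Reducibility is a closed real analytic condition, so one example suffices. A homomorphism $\be\colon\pi_1(X)\to\SU(m)$ is the holonomy of an assignment of matrices in $\SU(m)$ to the edges $[e,x]$. Let $Z_e$ act by these matrices on the summands of $V=\bigoplus_{x\in Q}\CC^m$. Then $Z\in\cZ$, since $\SU(m)$ is perfect, and $\al_Z$ is induced from the representation $\be$ of $\ker(G\to Q)$.

By Mackey's criterion, $\al_Z$ is irreducible if $\be$ is irreducible and is not isomorphic to its conjugate $\be^q$ for any $q\neq1$. Each of these conditions holds on a dense open set of $\be$ once it holds for one $\be$. The first can be met because $\pi_1(X)$ is free and nonabelian. By Proposition \ref{prop:Q}(c), the others hold for a generic diagonal $\be$, as $m\geq3$.
\end{proof}

Let $n_0$ and $n_1$ be the numbers of vertices and edges of $X$, so that $n_1>n_0$.

\begin{lemma}\label{lem:dim}
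We have $\dim\cZ\geq(m^2-1)|Q|n_1$. The fibers of the map sending $Z$ to the conjugacy class of $\al_Z$ have dimension at most $m^2|Q|n_0$.
\end{lemma}

\begin{proof}
The unitary centralizer of a subgroup $J\subset Q$ has dimension $m^2|Q|\,[Q:J]$, and its center has dimension at most $|Q|$. If $J$ is the image of the stabilizer of a vertex or an edge, then $[Q:J]$ is the number of corresponding vertices or edges of $X$. The first assertion follows.

Suppose that $\al_{Z'}=u\al_Zu^{-1}$, with base vertex $v_0$. Put $u_v=Z'_{[v,v_0]}uZ_{[v_0,v]}$. Then $u_{gv}=\rho(g)u_v\rho(g)^{-1}$ and $Z'_{[v,v']}=u_vZ_{[v,v']}u_{v'}^{-1}$. So $Z'$ is determined by $Z$ and by one element of the centralizer of $\rho(G_v)$ for each orbit of vertices. This gives the second assertion.
\end{proof}

\subsection{Moving the peripheral eigenvalues}

Choose a vertex $v_i$ on $\Ax_i$. We call $[v_i,w_iv_i]$ the \emph{fundamental segment} of $\Ax_i$. With $v_i$ as base vertex, $\al_Z$ sends $\si_i$ to $\rho(\si_i)$ and $w_i$ to
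$$W_i(Z)=Z_{[v_i,w_iv_i]}\,\rho(w_i).$$
For $\ze^{f_i}=1$, let $V_{i,\ze}$ be the $\ze$--eigenspace of $\rho(\si_i)$. If $e$ is an edge of $\Ax_i$, then $\si_i\in G_e$. So for $Z\in\cZ$, the operator $Z_e$ preserves $V_{i,\ze}$ and has determinant one on it. Since $|Q|$ divides $m$, we obtain
\begin{equation}\label{eq:det}
\det\big(W_i(Z)|_{V_{i,\ze}}\big)=1\qquad\text{and}\qquad\ze^{\dim V_{i,\ze}}=1.
\end{equation}

Suppose that, for all $i$ and $\ze$, the eigenvalues of $W_i(Z)$ on $V_{i,\ze}$ are simple. There are $kN$ of them in total, and near $Z$ their arguments $\theta_\nu$ define a real analytic map $\theta$ to $\RR^{kN}$. Let $\cT\subset\RR^{kN}$ be the space of vectors $y$ for which $y_\nu$ depends only on the pair $(i,\ze)$ to which $\nu$ belongs. By (\ref{eq:det}), $\theta$ takes values in a translate of $\cT^\perp$. We call $Z$ \emph{regular} if the eigenvalues are simple in this sense and $d\theta$ maps $T_Z\cZ$ onto $\cT^\perp$.

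\begin{theorem}\label{thm:regular}
The regular connections form a dense open subset of $\cZ$.
\end{theorem}

We will find a regular connection close to a diagonal one. The diagonal connection itself need not be regular, and the missing directions will appear at second order.

A diagonal connection on one copy of $\CC[Q]$ is the same as an $S^1$--valued 1--cochain on $X$. Choose such cochains $D_1,\dots,D_m$ with product $1$. Then $D=D_1\oplus\dots\oplus D_m$ lies in $\cZ$. Let $\hol_a(c)$ be the holonomy of $D_a$ around $\ga_c$. By Proposition \ref{prop:Q}(a), the classes $[\ga_c]\in H_1(X)$ are nonzero and distinct. As $m\geq3$, we can therefore choose the $D_a$ so that the numbers $\hol_a(c)$ are all distinct.

Let $c$ be a $P_i$--orbit, and let $V(a,c)$ be the span of $c$ in the $a$--th copy of $\CC[Q]$. The operator $W_i(D)$ preserves $V(a,c)$ and acts on it by a monomial matrix. We call $V(a,c,\ze)=V(a,c)\cap V_{i,\ze}$ a \emph{block}. For $x\in c$, put
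$$x_\ze=f_i^{-1/2}\sum_{n=0}^{f_i-1}\ze^{-n}\si_i^nx.$$
The vectors $W_i(D)^nx_\ze$ with $0\leq n<\ell_i$ form an orthonormal basis of the block. If $w_i^{\ell_i}=\si_i^{b_i}$ in $Q$, then $W_i(D)^{\ell_i}$ acts on the block as the scalar $\hol_a(c)\ze^{b_i}$. The eigenvalues on the block are the $\ell_i$--th roots of this scalar. It follows that the eigenvalues of $W_i(D)$ on $V_{i,\ze}$ are simple.

For $y\in\RR^{kN}$, let $F_y=\sum_\nu y_\nu\theta_\nu$, a function defined near $D$. We use coordinates $U$ near $D$ given by $Z(U)_e=\exp(U_e)D_e$. Here $U_e$ is skew--hermitian and
$$U_{ge}=\rho(g)U_e\rho(g)^{-1},\qquad U_{\bar e}=-D_e^{-1}U_eD_e.$$

Let $e$ be an edge, and let $x,x'$ be standard basis vectors of $V$ in different $G_e$--orbits. We say that $U$ is \emph{elementary at} $(e,x,x')$ if it vanishes off the orbit of $e$ and the nonzero entries of $U_e$ occur only at the positions $(gx,gx')$ and $(gx',gx)$ with $g\in G_e$. Such a $U$ is determined by the entry of $U_e$ at $(x,x')$, which can be any complex number. It is tangent to $\cZ$. Indeed, $U_e$ is conjugated to $-U_e$ by the element of the centralizer that is $-1$ on the orbit of $x$ and $1$ elsewhere.

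\begin{lemma}\label{lem:first}
If $dF_y$ vanishes at $D$, then $y$ is constant on each block.
\end{lemma}

\begin{proof}
Fix a copy $a$, a $P_i$--orbit $c$, a point $x\in c$, and $p\in P_i$ with $px\notin\langle\si_i\rangle x$. Let $e$ be the first edge of the fundamental segment of $\Ax_i$. Since $\ga_c$ is embedded, $[e,x]\neq[e,px]$. So we can take $U$ elementary at $(e,px,x)$ in the $a$--th copy, with entry $z$.

The derivative of $\theta$ in the direction $U$ involves only certain entries of the $U_{e'}$. They are those where $e'$ lies in the fundamental segment of some $\Ax_j$ and both indices lie in one $P_j$--orbit. A nonzero entry of this kind comes from $g\in G$ with $ge=e'$ as unoriented edges and $gpx=p'gx$ for some $p'\in P_j$. Then $gpg^{-1}=p'$ in $Q$, and so
$$[e,p^sx]=[e',p'^sgx]\qquad\text{for all $s$}.$$
All these edges lie on the circle of the cusp $P_jgx$. By Proposition \ref{prop:Q}(b), $j=i$ and this cusp is $c$. As $\ga_c$ is embedded, $(e',gx)$ lies in the $P_i$--orbit of $(e,x)$. Both edges are in the fundamental segment, so $e'=e$ and $gx\in\langle\si_i\rangle x$.

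Thus the only entries that contribute are those of $U_e$ at the $\si_i$--translates of $(px,x)$ and $(x,px)$. Let $Y$ be the hermitian operator on $V(a,c)$ that acts by $y_\nu$ on the $\nu$--th eigenline. It commutes with $W_i(D)$ and $\rho(\si_i)$, and we get
$$dF_y(U)=2f_i\operatorname{Im}\big(z\,\langle Ypx,x\rangle\big).$$
As $z$ is arbitrary, $\langle Ypx,x\rangle=0$. This holds for all such $x$ and $p$, so $Y$ preserves the span of each orbit $\langle\si_i\rangle x$. Hence $x_\ze$ is an eigenvector of $Y$. It is also a cyclic vector for $W_i(D)$ on the block $V(a,c,\ze)$. Therefore $Y$ is scalar on the block.
\end{proof}

If $y$ is constant on blocks, we write $y(a,c,\ze)$ for its values. For $a\neq b$, let $\fo_{ab}$ be the space of those $U$ whose entries all lie between the $a$--th and the $b$--th copy. It is spanned by elementary vectors. Put $\fo=\bigoplus_{a<b}\fo_{ab}$, and let $\cH_y$ be the Hessian at $0$ of the function $U\mapsto F_y(Z(U))$ on $\fo$.

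Conjugation by an operator that is $\pm1$ on each copy preserves $D$ and $\theta$. It follows that $d\theta$ vanishes on $\fo$ at $D$, and that the spaces $\fo_{ab}$ are mutually orthogonal with respect to $\cH_y$.

\begin{lemma}\label{lem:second}
Suppose that $y$ is constant on blocks and that $\cH_y$ vanishes on $\fo_{ab}$. Then $y(a,c,\ze)=y(b,c',\ze)$ for every $i$, all $P_i$--orbits $c,c'$, and all $\ze$.
\end{lemma}

\begin{proof}
Recall the formula for a simple eigenvalue $\la_\nu$ of a perturbation $W+tW'+t^2W''+\cdots$ of a diagonal matrix $W$. Its coefficient of $t^2$ is
\begin{equation}\label{eq:pert}
W''_{\nu\nu}+\sum_{\nu'\neq\nu}\frac{W'_{\nu\nu'}W'_{\nu'\nu}}{\la_\nu-\la_{\nu'}}.
\end{equation}
We apply this to $W_j(Z(tU))$ on each $V_{j,\ze}$, for $U\in\fo_{ab}$. Every term passes once in each direction between two subspaces $V(a,c_1)$ and $V(b,c_1')$, where $c_1,c_1'$ are $P_j$--orbits. Hence $\cH_y$ on $\fo_{ab}$ is a sum of forms indexed by the triples $(j,c_1,c_1')$. Each summand is the Hessian obtained by keeping only the entries between $V(a,c_1)$ and $V(b,c_1')$ along the fundamental segment of $\Ax_j$.

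Fix $i$, and take $x\in c$ in the $a$--th copy and $x'\in c'$ in the $b$--th copy. Let $e$ be the first edge of the fundamental segment of $\Ax_i$. Let $s$ be given by Proposition \ref{prop:Q}(b) for $p=w_i$. We may assume that $0<s<\ell_i$. For an integer $n$, consider vectors $U$ and $U'$ that are elementary at
$$(e,x,x')\qquad\text{and}\qquad(e,\,w_i^sx,\,w_i^s\si_i^nx'),$$
respectively. The summand indexed by $(j,c_1,c_1')$ can contribute to $\cH_y(U,U')$ only if $\ga_{c_1}$ contains both $[e,x]$ and $[e,w_i^sx]$. This forces $(j,c_1)=(i,c)$. Since $\ga_c$ is embedded, we see as in Lemma \ref{lem:first} that the remaining entries lie on $e$, at the $\si_i$--translates of the displayed positions. In particular $c_1'=c'$.

We may therefore compute $\cH_y(U,U')$ using the operator
$$\exp\begin{pmatrix}0&u\\-u^*&0\end{pmatrix}\begin{pmatrix}A&0\\0&A'\end{pmatrix}$$
on $V(a,c)\oplus V(b,c')$. Here $A$ and $A'$ are the restrictions of $W_i(D)$, and $u$ commutes with $\si_i$. Write $u_\ze$ for the component of $u$ on the $\ze$--eigenspaces. On each such eigenspace the total determinant is constant. So, up to a constant, $F_y$ becomes $\sum_\ze\delta_\ze\Theta_\ze$, where
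$$\delta_\ze=y(a,c,\ze)-y(b,c',\ze)$$
and $\Theta_\ze$ is the sum of the arguments belonging to $V(a,c,\ze)$.

Let $\nu$ and $\nu'$ run over the eigenlines of $V(a,c,\ze)$ and $V(b,c',\ze)$. By (\ref{eq:pert}), the second order change in $\la_\nu$ is
$$-\frac{\la_\nu}{2}\sum_{\nu'}|u_{\nu\nu'}|^2\,\frac{\la_\nu+\la_{\nu'}}{\la_\nu-\la_{\nu'}}.$$
Let $R$ be the unitary operator $u\mapsto AuA'^{-1}$. Then the quadratic part of $\Theta_\ze$ is $\frac12\langle Ju_\ze,u_\ze\rangle$, where $J=\sqrt{-1}\,(R+1)(R-1)^{-1}$. Now $R^{\ell_i}$ is the scalar $\kappa=\hol_a(c)/\hol_b(c')$, which is different from $1$. Hence
$$J=\sqrt{-1}\,\Big(1+\frac{2}{\kappa-1}\big(1+R+\dots+R^{\ell_i-1}\big)\Big).$$

Normalize $U$ to have entry $1$. Then $u_\ze$ is the rank one operator taking $x'_\ze$ to $x_\ze$, and $u_\ze,Ru_\ze,\dots,R^{\ell_i-1}u_\ze$ are orthonormal. The vectors $U'$ correspond to $u'=zR^s(u\si_i^{-n})$ with $z\in\CC$ arbitrary, so $u'_\ze=z\ze^{-n}R^su_\ze$. Therefore
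$$\cH_y(U,U')=\sum_\ze\delta_\ze\operatorname{Re}\langle Ju_\ze,u'_\ze\rangle
=\operatorname{Re}\Big(\frac{2\sqrt{-1}\,\bar z}{\kappa-1}\sum_\ze\delta_\ze\ze^n\Big).$$
This vanishes for all $z$ and $n$ only if every $\delta_\ze$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Regularity can be expressed through the characteristic polynomials of the operators $W_i(Z)|_{V_{i,\ze}}$. It says that their discriminants are nonzero and that the map given by their coefficients has rank at least $\dim\cT^\perp$. So the connections that are not regular form a closed real analytic subset of $\cZ$, and it suffices to find one regular connection.

Let $\cK\supset\cT$ be the space of those $y$ for which $dF_y$ vanishes at $D$. We claim that there is $U\in\fo$ such that
\begin{equation}\label{eq:generic}
\cH_y(U,\cdot\,)\neq0\qquad\text{for all }y\in\cK\setminus\cT.
\end{equation}

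Let $y\in\cK\setminus\cT$. By Lemma \ref{lem:first}, it is constant on blocks. Call two copies $a,b$ equivalent if $a=b$ or if the conclusion of Lemma \ref{lem:second} holds for them. In the latter case $y$ is the same function of $(i,\ze)$ on both copies, so this is an equivalence relation. Let a largest class have $m-s$ elements. Then $s\geq1$, since $y\notin\cT$.

Each of the $s$ copies outside this class is inequivalent to at least $\max(s,m-s)\geq m/2$ copies. So there are at least $sm/4$ inequivalent pairs. By Lemma \ref{lem:second} and the orthogonality of the $\fo_{ab}$, the form $\cH_y$ has rank at least $sm/4$.

On the other hand, each copy accounts for $k|Q|$ coordinates of $y$. The vectors $y$ with a given value of $s$ thus form a semialgebraic set of dimension at most $(s+1)k|Q|\leq2sk|Q|$. Since $m>8k|Q|$, the set of pairs $(y,U)$ with this value of $s$ and with $\cH_y(U,\cdot\,)=0$ has dimension at most
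$$2sk|Q|+\dim\fo-sm/4<\dim\fo.$$
The projections of these finitely many sets cannot cover $\fo$, which proves the claim.

Fix $U$ as in (\ref{eq:generic}). We show that $Z(tU)$ is regular for small $t\neq0$. If not, there are nonzero $t_n\to0$ and unit vectors $y_n\in\cT^\perp$ such that $dF_{y_n}$ vanishes at $Z(t_nU)$. After passing to a subsequence, $y_n$ converges to some $y\in\cK\setminus\cT$. Since $d\theta$ vanishes on $\fo$ at $D$, differentiating in a direction $U'\in\fo$ gives
$$0=t_n\cH_{y_n}(U,U')+O(t_n^2).$$
Hence $\cH_y(U,U')=0$ for all $U'\in\fo$, contrary to (\ref{eq:generic}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first treat the fillings that are long with respect to a single tree.

\begin{proposition}\label{prop:fill}
Let $\Omega\subset\cZ$ be open and nonempty. There is a constant $q_0$ with the following property. Suppose that each $r_i=w_i^{q_i}\si_i^{p_i}$ is either trivial or has $|q_i|\geq q_0$. Then there is a nonempty submanifold of $\Omega$ on which $\al_Z$ is irreducible and $\al_Z(r_i)=I$ for all $i$, and whose image in $\cX_N(G/\ncl{r_1,\dots,r_k})$ has dimension at least
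$$|Q|\,(m^2-km-n_1).$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:irr} and Theorem \ref{thm:regular}, we may shrink $\Omega$ to a small semialgebraic neighborhood of a point $Z_0$ on which $\al_Z$ is irreducible and $\theta$ is a submersion to $\theta(Z_0)+\cT^\perp$. The image $\theta(\Omega)$ is then a neighborhood of $\theta(Z_0)$ in this affine space.

Consider $i$ with $r_i\neq1$, and fix $\ze$. Move all but one of the eigenvalues of $W_i(Z_0)$ on $V_{i,\ze}$ to nearest solutions of
$$\la^{q_i}=\ze^{-p_i}.$$
Each moves through an angle of at most $\pi/|q_i|$. Move the last eigenvalue so that the sum of the arguments is unchanged. By (\ref{eq:det}), the product of the eigenvalues is $1$, so the last one satisfies
$$\la^{q_i}=\ze^{p_i(\dim V_{i,\ze}-1)}=\ze^{-p_i}.$$

Doing this for all such $(i,\ze)$ gives a point $\theta_*\in\theta(Z_0)+\cT^\perp$. Its coordinates are within $N\pi/q_0$ of those of $\theta(Z_0)$. If $q_0$ is large, $\theta^{-1}(\theta_*)$ is therefore a nonempty submanifold of $\Omega$ of codimension at most $kN$, and on it $\al_Z(r_i)=I$ for all $i$. By Lemma \ref{lem:dim} and the inequality $n_1>n_0$, its image has dimension at least
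$$(m^2-1)|Q|n_1-km|Q|-m^2|Q|n_0\geq|Q|\,(m^2-km-n_1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a norm on each plane $P_i\otimes\RR$. Consider a $k$--tuple of lines $s_i\subset P_i\otimes\RR$. Choose a primitive element of $P_i$ on $s_i$ if $s_i$ is rational, and an arbitrary primitive element otherwise. Apply Lemma \ref{lem:tree} to these elements. For the resulting tree, $\tau_i$ does not vanish on $s_i$ for any $i$. In the irrational case this holds because the kernel of $\tau_i$ is a rational line.

This condition on $(s_1,\dots,s_k)$ is open, and the space of $k$--tuples of lines is compact. So there are finitely many trees and a constant $\varepsilon>0$ such that, for every $(r_1,\dots,r_k)$, one of the trees satisfies
$$|\tau_i(r_i)|\geq\varepsilon\|r_i\|\qquad\text{for all $i$}.$$

For each of these trees, choose $Q$ by Proposition \ref{prop:Q}. Let $N$ be a common multiple of the numbers $|Q|^2$. Take it so large that, for each tree, $m=N/|Q|$ satisfies $m>8k|Q|$ and $m^2-km-n_1\geq d$. Apply Proposition \ref{prop:fill} to each tree with $\Omega=\cZ$. Since $\tau_i(r_i)=q_i\tau_i(w_i)$, its hypothesis holds for at least one tree as soon as all nontrivial $r_i$ have sufficiently large norm.
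\end{proof}

\subsection{Existence results}

To pass from long fillings to all manifolds of bounded volume, we need a family of representations on each individual manifold, with no control on the rank.

\begin{lemma}\label{lem:single}
If $Y$ is a complete hyperbolic 3--manifold of finite volume, then $\dim\cX_N(\pi_1(Y))>0$ for some $N$.
\end{lemma}

\begin{proof}
By (F2), some finite index normal subgroup $H\subset\pi_1(Y)$ maps onto a free group of rank two. So there are uncountably many conjugacy classes of homomorphisms $\be\colon H\to\SO(5)$ with dense image. Let $H_\be\subset\pi_1(Y)$ be the stabilizer of the class of $\be$. Since $\SO(5)$ has trivial center, $\be$ extends to $H_\be$. Since all automorphisms of $\SO(5)$ are inner, $H_\be$ is also the stabilizer of the irreducible $10$--dimensional representation $\Ad\be$ of $H$.

By Clifford's theorem, inducing $\Ad\be$ from $H_\be$ gives an irreducible unitary representation of $\pi_1(Y)$. Its determinant is trivial, because $\Ad\be$ has trivial determinant and even rank. Its rank is at most $10[\pi_1(Y):H]$, and it determines the class of $\be$ up to finitely many choices. So one of the semialgebraic sets $\cX_N(\pi_1(Y))$ is uncountable.
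\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Let $N(Y)$ be the least rank provided by Lemma \ref{lem:single}. Suppose that $N(Y_j)\to\infty$ for a sequence of manifolds of volume at most $v$. By the theorem of J{\o}rgensen and Thurston \cite[Chapter E]{BP92}, after passing to a subsequence, the $Y_j$ are obtained from one cusped hyperbolic manifold $M$ by filling a fixed set of cusps along slopes whose lengths tend to infinity. Theorem \ref{thm:main} bounds $N(Y_j)$ for large $j$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:norm}]
If $H_1(Y)\neq0$, there is a nontrivial abelian $\SU(2)$ representation. Otherwise we may replace $Y$ by a prime summand, since this passes to a quotient of $\pi_1(Y)$ and does not increase the Gromov norm. By geometrization, $Y$ is now a Seifert fibered, toroidal or hyperbolic homology sphere. In the first two cases there is an irreducible $\SU(2)$ representation, by \cite{FS90} and \cite[Theorem 1.1]{LPZ23}. In the last case the volume of $Y$ is a universal multiple of its Gromov norm. So Theorem \ref{thm:volume} applies, and we compose with a standard inclusion of special unitary groups.
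\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knots}]
We first prove (i). Take $M=X_K$ and apply Lemma \ref{lem:tree} with $r_1=\mu$. Then $\mu=w_1^q\si_1^p$ with $q\neq0$. Choose $m$ so large that the bound in Proposition \ref{prop:fill} is positive.

Near a regular connection we can multiply two eigenvalues of $W_1$ on one space $V_{1,\ze}$ by $e^{\sqrt{-1}\,t}$ and $e^{-\sqrt{-1}\,t}$, keeping the others fixed. This shows that $\tr\al_Z(\mu)$ is not constant. Let $\Omega$ be the nonempty open set on which it is nonzero. For large $n$, Proposition \ref{prop:fill} with $r_1=\mu^n$ gives uncountably many conjugacy classes of irreducible representations
$$\al\colon G/\ncl{\mu^n}\to\SU(N)\qquad\text{with}\qquad\tr\al(\mu)\neq0.$$

The group $\pi_1(L_n)$ is the kernel of $G/\ncl{\mu^n}\to\ZZ/n$. For two such representations we have
$$\Hom_{\pi_1(L_n)}(\al,\al')=\bigoplus_\chi\Hom_G(\al\otimes\chi,\al'),$$
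where $\chi$ runs over the characters of $\ZZ/n$. Since $\tr\al(\mu)\neq0$, we have $\al\otimes\chi\not\cong\al$ for $\chi\neq1$. So the restriction of $\al$ to $\pi_1(L_n)$ is irreducible. The same formula shows that restriction is finite--to--one on conjugacy classes. This proves (i).

For (ii) we may assume that $K$ is prime, since the branched cover of a connected sum is the connected sum of the branched covers. By the solution of the Smith conjecture, $L_n\neq S^3$ for $n\geq2$. If $K$ is a torus knot, then $L_n$ is Seifert fibered, and it has a nontrivial $\SU(2)$ representation as in the proof of Corollary \ref{cor:norm}. If $K$ is a satellite knot, then every $L_n$ has a nontrivial $\SU(2)$ representation by \cite{LPZ23}. If $K$ is hyperbolic, then (i) treats all but finitely many $n$. The remaining groups $\pi_1(L_n)$ are nontrivial and residually finite, so it suffices to enlarge $N$.
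\end{proof}

\end{document}
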